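\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introend}{Theorem \ref{end}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\ttt}{\mathtt{T}}
\newcommand{\ttu}{\mathtt{U}}
\newcommand{\sss}{\mathfrak{S}}
\newcommand{\scrr}{\mathscr{R}}
\newcommand{\spe}[1]{\mathrm{S}_{#1}}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\End}{End}
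\DeclareMathOperator{\Pol}{Pol}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Specht modules indexed by bihooks:\\ a short proof of decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Speyer and Sutton's theorem on decomposable Specht modules indexed by bihooks, for Hecke algebras of type $B$ and the corresponding cyclotomic KLR algebras.
An explicit one-parameter deformation shows that these modules have the same endomorphism algebras as two-part permutation modules for symmetric groups.
The proof is valid over every field and in every finite quantum characteristic.
\end{abstract}

\section{Introduction}

A Specht module for an Iwahori--Hecke algebra is usually indecomposable.
In type $A$, exceptions occur only when the quantum characteristic $e$ is $2$, and those indexed by hooks were found by Murphy~\cite{gm80} and Speyer~\cite{ls14}.
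In type $B$, an exception requires either $e=2$ or equal parameters $\kappa_1=\kappa_2$ (see~\cite[Corollary 3.12]{fs16}).
Speyer and Sutton~\cite[Theorem 4.1]{ss20} showed that equal parameters produce infinitely many exceptions for each finite $e$.
These are indexed by \emph{bihooks}, that is, by pairs of hook partitions.
Writing $p\geq0$ for the characteristic of the ground field $\bbf$, their result is the following.

\begin{intromain}
Assume that $\kappa_1=\kappa_2$.
Take $j,k\geq1$, and take either $a=b=0$, or $1\leq a\leq e$ and $0\leq b\leq e-1$ with $a+b\neq e$.
Let $\la$ be $((ke+a,1^b),(je+a,1^b))$ or its conjugate $((b+1,1^{je+a-1}),(b+1,1^{ke+a-1}))$.
\begin{enumerate}[label=(\roman*)]
\item When $\min(j,k)>1$, the module $\spe\la$ is decomposable provided that $p\neq2$ or $j+k$ is odd.
\item When $\min(j,k)=1$, the module $\spe\la$ is decomposable exactly when $p\nmid j+k$.
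\end{enumerate}
\end{intromain}

We know of two earlier routes to this theorem.
Both work with cyclotomic Khovanov--Lauda--Rouquier (KLR) algebras, and both use divided power functors to reduce to $\la=((ke),(je))$, where the difficulty lies.
The original proof derives relations for certain brick transpositions $\Psi_r$ by long inductive calculations~\cite[\S6]{ss20}, and then constructs an endomorphism and three of its eigenvectors by hand~\cite[\S4]{ss20}.
Muth, Speyer and Sutton~\cite{mss23} later identified $\spe{((ke),(je))}$ with a tensor product of Weyl modules for a Schur algebra, under a Morita equivalence.
This gives far more information, and settles the remaining cases with $p=2$, but it rests on the imaginary Schur--Weyl and Howe dualities developed in the memoir of Kleshchev and Muth~\cite{km17} (recently extended by Murata~\cite{mur26}).

Our proof needs neither the long calculations nor the Morita equivalence.
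Let $M^{(k,j)}$ be the permutation module for $\bbf\sss_{j+k}$ on the $j$-element subsets of $\{1,\dots,j+k\}$.
We prove the next statement directly, and Theorem~\ref{main} follows from it in a few lines.

\begin{introend}
For every $\la$ in Theorem~\ref{main}, the algebras $\End(\spe\la)$ and $\End_{\sss_{j+k}}(M^{(k,j)})$ are isomorphic.
\end{introend}

The idea is to deform $\spe{((ke),(je))}$ so that the generators $y_r$ act by an indeterminate $t$ on one component and by $0$ on the other.
Over $\bbf(t)$, the deformed module is just the polynomial representation evaluated at finitely many points, so all of the generators act by explicit formulae.
One short calculation with these formulae shows that $1+\Psi_r$ \emph{permutes} the relevant basis vectors, and this exhibits $M^{(k,j)}$ inside the Specht module.
In particular, we never have to verify a relation between the $\Psi_r$.

It is the proof that we offer as new, since the essential case of Theorem~\ref{end} can also be extracted from the equivalence in~\cite{mss23}.
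Several of its ingredients are borrowed.
The operators $1+\Psi_r$ are due to Kleshchev, Mathas and Ram~\cite[\S4]{kmr}, who proved that they satisfy the Coxeter relations, and elements like $\Psi_r$ also appear in the blob algebra~\cite{lp20}.
The parameter $t$ is a spectral parameter in the sense of Kang, Kashiwara and Kim~\cite{kkk18}.
Calculating in a seminormal form and then specialising is the method of Hu--Mathas~\cite{hm16} and Evseev--Mathas~\cite{em24}, and Orme\~no Bast\'ias and Ryom-Hansen~\cite{or23} have applied it to the analogues of $\Psi_r$ in the Temperley--Lieb algebra.
Those three papers deform the algebra, whereas we deform only the module.
Finally, the reduction to $((ke),(je))$, which we prove in full, and the idea of comparing three eigenvalues are taken from~\cite{ss20}.

Section~\ref{sec:background} fixes notation and records the general facts about KLR algebras and Specht modules that we use.
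We construct the deformation in Section~\ref{sec:rows}, and prove both theorems in Section~\ref{sec:general}.
The one calculation is carried out in Section~\ref{sec:calc}.

\section{Background}\label{sec:background}

We fix a field $\bbf$ of characteristic $p\geq0$ and an integer $e\geq2$, with no condition relating $p$ and $e$.
Put $I=\bbz/e\bbz$.
Shifting all residues allows us to take the bicharge to be $\kappa=(0,0)$, with dominant weight $\La=2\La_0$.

\subsection{Bipartitions and tableaux}

Our conventions are those of~\cite{kmr,ss20}.
A \emph{bipartition} of $n$ is a pair $\la=(\la^{(1)},\la^{(2)})$ of partitions of total size $n$.
Its \emph{conjugate} $\la'$ is obtained by conjugating both components and exchanging them.
A node in row $x$ and column $x'$ of either component has \emph{residue} $x'-x\in I$, and nodes of residue $i$ are called \emph{$i$-nodes}.

We write $\Std(\la)$ for the set of standard $\la$-tableaux, and $\bfi_\ttt\in I^n$ for the sequence of residues of the nodes containing $1,\dots,n$ in $\ttt$.
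The symmetric group $\sss_n$, with generators $s_r=(r,r+1)$, acts on the entries of tableaux and on the places of sequences.
Filling the columns of $\la^{(2)}$ and then those of $\la^{(1)}$ with $1,\dots,n$ in order gives the tableau $\ttt_\la$.
We put $\bfi_\la=\bfi_{\ttt_\la}$, and let $w_\ttt$ be the permutation taking $\ttt_\la$ to $\ttt$.

\subsection{Khovanov--Lauda--Rouquier algebras}

For distinct $i,i'\in I$, let $P_{i,i'}(x,x')$ be $x-x'$ if $i'=i+1$, and $1$ otherwise.
Put $Q_{i,i'}(x,x')=P_{i,i'}(x,x')P_{i',i}(x',x)$ and $Q_{i,i}=0$.
The \emph{KLR algebra} $\scrr_n$ is generated over $\bbf$ by orthogonal idempotents $e(\bfi)$, for $\bfi\in I^n$, with sum $1$, by elements $y_1,\dots,y_n$ commuting with these and with each other, and by $\psi_1,\dots,\psi_{n-1}$.
The remaining relations are
\begin{gather*}
\psi_re(\bfi)=e(s_r\bfi)\psi_r,\qquad
\psi_ry_s=y_s\psi_r\ \ (s\neq r,r+1),\qquad
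\psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bfi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bfi)=\delta_{i_r,i_{r+1}}e(\bfi),\\
\psi_r^2e(\bfi)=Q_{i_r,i_{r+1}}(y_r,y_{r+1})e(\bfi),\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bfi)
=\delta_{i_r,i_{r+2}}\frac{Q_{i_r,i_{r+1}}(y_r,y_{r+1})-Q_{i_r,i_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}e(\bfi).
\end{gather*}
These agree with~\cite[\S3.1]{kmr}, including when $e=2$.
They imply that $y_1+\dots+y_n$ is central.
The \emph{cyclotomic} quotient $\scrr_n^\La$ is obtained by imposing $y_1^2=0$, and $e(\bfi)=0$ whenever $i_1\neq0$.
If $\bbf$ contains a primitive $e$th root of unity $q$, then $\scrr_n^\La$ is isomorphic to the Hecke algebra of type $B$ with parameters $q$ and $Q_1=Q_2=1$, by~\cite{bk09}.

We ignore the grading on these algebras.
Nothing is lost, as a finite-dimensional graded module decomposes if and only if its underlying ungraded module does~\cite{gg82}.

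Choose any reduced expression $s_{r_1}\dots s_{r_l}$ for each $w\in\sss_n$, and put $\psi_w=\psi_{r_1}\dots\psi_{r_l}$.
We need the following foundational facts.

\begin{thm}[{\cite[\S2]{kl09}, \cite[\S3]{rouq}}]\label{klr}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The elements $\psi_wy_1^{m_1}\dots y_n^{m_n}e(\bfi)$ form a basis of $\scrr_n$.
\item The space $\Pol_n$ of tuples $g=(g_\bfi)_{\bfi\in I^n}$ of polynomials in $y_1,\dots,y_n$ is an $\scrr_n$-module, on which $e(\bfi)$ acts by projection, $y_r$ acts by multiplication, and
\[
(\psi_rg)_\bfi=
\begin{cases}
\dfrac{s_r(g_\bfi)-g_\bfi}{y_r-y_{r+1}}&\text{if }i_r=i_{r+1},\\[8pt]
P_{i_r,i_{r+1}}(y_r,y_{r+1})\,s_r(g_{s_r\bfi})&\text{if }i_r\neq i_{r+1}.
\end{cases}
\]
Here $s_r$ acts on polynomials by exchanging $y_r$ and $y_{r+1}$.
\item The nil-Hecke algebra $e(i,\dots,i)\scrr_m$ is isomorphic to the algebra of $m!\times m!$ matrices over the ring of symmetric polynomials in $m$ variables.
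\end{enumerate}
\end{thm}

\subsection{Specht modules}

For a bipartition $\la$ of $n$, let $\spe\la$ be the column Specht module for $\scrr_n^\La$ defined in~\cite[Definition 7.11]{kmr}.
It is generated by a vector $z_\la$ which every $y_r$ kills.
When $\la=((ke),(je))$, the defining relations are
\begin{equation}\label{pres}
e(\bfi_\la)z_\la=z_\la,\qquad y_rz_\la=0\ \text{ for all }r,\qquad\psi_rz_\la=0\ \text{ for }r\neq je.
\end{equation}
In this case the $w_\ttt$, for $\ttt\in\Std(\la)$, are the shortest left coset representatives of $\sss_{je}\times\sss_{ke}$.
So, by Theorem~\ref{klr}(i), the vectors $v_\ttt=\psi_{w_\ttt}z_\la\in e(\bfi_\ttt)\spe\la$ span $\spe\la$, whichever reduced expressions are chosen.

Two further results are needed only to pass from $((ke),(je))$ to other bihooks.
The first is that $\spe{\la'}$ is the dual of $\spe\la$, twisted by an automorphism of $\scrr_n^\La$ \cite[Theorems 7.25 and 8.5]{kmr}.
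Consequently
\begin{equation}\label{conj}
\End(\spe{\la'})\cong\End(\spe\la)^{\mathrm{op}}.
\end{equation}
For the second, let $\iota_i\in\scrr_{n+1}^\La$ be the sum of those $e(\bfi)$ with $i_{n+1}=i$.
The $i$-restriction and $i$-induction functors are $E_iX=\iota_iX$ and $F_iY=\scrr_{n+1}^\La\iota_i\otimes_{\scrr_n^\La}Y$.
Clearly $E_i$ is exact and $F_i$ is right exact.

\begin{thm}[Branching rules]\label{branch}
Let $\nu$ be a bipartition.
Then $E_i\spe\nu$ has a filtration with one factor $\spe{\nu\setminus A}$ for each removable $i$-node $A$, and $F_i\spe\nu$ has a filtration with one factor $\spe{\nu\cup A}$ for each addable $i$-node $A$.
\end{thm}

For Hecke algebras, see~\cite[Theorem 4.11]{bkw11} and~\cite{m18} for restriction, and~\cite{hm12} for induction.
Both rules are proved over an arbitrary ground ring in~\cite{em24}.
(Specht modules appear there as cell modules.
These agree with ours over every field, since both are defined over $\bbz$, with basis $\{v_\ttt\}$, and they agree over $\mathbb{C}$ by~\cite{kmr}.)

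\section{Bihooks with one row in each component}\label{sec:rows}

In this section $\la=((ke),(je))$ and $n=(j+k)e$.
Let $t$ be an indeterminate and $\bbk=\bbf(t)$.

\begin{defn}
For $\ttt\in\Std(\la)$, put $c_r(\ttt)=t$ if $r$ lies in the first component of $\ttt$, and $c_r(\ttt)=0$ otherwise.
We call $c(\ttt)=(c_1(\ttt),\dots,c_n(\ttt))\in\bbk^n$ the \emph{pattern} of $\ttt$.
\end{defn}

A standard tableau is determined by its pattern, and $s_r\ttt$ is standard exactly when $c_r(\ttt)\neq c_{r+1}(\ttt)$.

\begin{lem}\label{seminormal}
Let $V$ be the $\bbk$-vector space with basis $\{f_\ttt\mid\ttt\in\Std(\la)\}$.
There is a $\bbk$-linear action of $\scrr_n$ on $V$ such that $e(\bfi_\ttt)f_\ttt=f_\ttt$, $y_rf_\ttt=c_r(\ttt)f_\ttt$ and
\begin{equation}\label{action}
\psi_rf_\ttt=
\begin{cases}
0&\text{if }D=0,\\
D^{-1}(f_\ttt+f_{s_r\ttt})&\text{if $D\neq0$ and }i_r=i_{r+1},\\
Df_{s_r\ttt}&\text{if $D\neq0$ and }i_r=i_{r+1}+1,\\
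f_{s_r\ttt}&\text{otherwise,}
\end{cases}
\end{equation}
where $(i_1,\dots,i_n)=\bfi_\ttt$ and $D=c_{r+1}(\ttt)-c_r(\ttt)$.
\end{lem}

\begin{proof}
For $g\in\bbk\otimes\Pol_n$, let $g(\ttt)$ be the value of the polynomial $g_{\bfi_\ttt}$ at the point $c(\ttt)$.
These points are distinct, so the map $g\mapsto\sum_\ttt g(\ttt)f_\ttt$ is onto $V$.
We compute $(\psi_rg)(\ttt)$ from Theorem~\ref{klr}(ii).
If $D=0$, then $r$ and $r+1$ are adjacent in a row, so $i_{r+1}=i_r+1$, and the factor $y_r-y_{r+1}$ gives $(\psi_rg)(\ttt)=0$.
If $D\neq0$, then $(\psi_rg)(\ttt)$ equals
\[
D^{-1}\bigl(g(\ttt)-g(s_r\ttt)\bigr)\ \text{ if }i_{r+1}=i_r,\qquad
-Dg(s_r\ttt)\ \text{ if }i_{r+1}=i_r+1,\qquad
g(s_r\ttt)\ \text{ otherwise.}
\]
Hence the kernel of the map is stable under $\psi_r$.
It is plainly stable under the other generators, so the action descends to $V$.
We read off \eqref{action} on noting that replacing $\ttt$ by $s_r\ttt$ negates $D$ and exchanges $i_r$ and $i_{r+1}$.
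\end{proof}

Let $L$ be the $\bbf[t]$-span of $\scrr_nf_{\ttt_\la}$ in $V$.

\begin{lem}\label{lattice}
There is an isomorphism $\spe\la\to L/tL$ taking $z_\la$ to $f_{\ttt_\la}+tL$, and the $v_\ttt$ form a basis of $\spe\la$.
\end{lem}

\begin{proof}
By Theorem~\ref{klr}(i), the finitely many vectors $\psi_wf_{\ttt_\la}$ span $L$ over $\bbf[t]$.
Being torsion-free, $L$ is therefore free.
By \eqref{action}, if $\bbk L$ contains $f_\ttt$ and $s_r\ttt$ is standard, then $\bbk L$ contains $f_{s_r\ttt}$.
So $\bbk L=V$ and $\dim L/tL=|\Std(\la)|$.

On $V$ we have $y_1^2=ty_1$, and $e(\bfi)=0$ unless $i_1=0$.
Thus $L/tL$ is an $\scrr_n^\La$-module.
Its generator satisfies \eqref{pres}, so it is a quotient of $\spe\la$.
As $\spe\la$ is spanned by the $|\Std(\la)|$ vectors $v_\ttt$, both claims follow.
\end{proof}

\section{General bihooks}\label{sec:general}

Fix $j,k\geq1$, and write $d=j+k$ and $\la(a,b)=((ke+a,1^b),(je+a,1^b))$.
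Call $(a,b)$ \emph{admissible} if $a=b=0$, or if $1\leq a\leq e$, $0\leq b\leq e-1$ and $a+b\neq e$.
Our goal is the theorem of Speyer and Sutton.

\begin{thm}\label{main}
Let $(a,b)$ be admissible, and let $\la$ be $\la(a,b)$ or its conjugate.
\begin{enumerate}[label=(\roman*)]
\item When $\min(j,k)>1$, the module $\spe\la$ is decomposable provided that $p\neq2$ or $j+k$ is odd.
\item When $\min(j,k)=1$, the module $\spe\la$ is decomposable exactly when $p\nmid j+k$.
\end{enumerate}
\end{thm}

We first show that the endomorphism algebra does not depend on $(a,b)$.
This is the divided power argument of~\cite[\S4]{ss20} and~\cite[Theorem 3.2]{ls14}, arranged so as to keep track of endomorphisms.

\begin{prop}\label{reflect}
Suppose that a bipartition $\la$ has no removable $i$-node, and that $\mu$ is obtained by adding all of its addable $i$-nodes.
Then $\End(\spe\mu)\cong\End(\spe\la)$.
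\end{prop}

\begin{proof}
Let $\la$ and $\mu$ have sizes $n$ and $n+m$, and put $R'=\scrr_n^\La$ and $R=\scrr_{n+m}^\La$.
Adjacent nodes have different residues.
So if $\la\subseteq\nu\subseteq\mu$, then the removable $i$-nodes of $\nu$ are the nodes of $\nu\setminus\la$, and the addable ones are the nodes of $\mu\setminus\nu$.
Applying Theorem~\ref{branch} $m$ times, we find that
\begin{equation}\label{dims}
\dim E_i^m\spe\mu=m!\dim\spe\la,\qquad
\dim F_i^m\spe\la\leq m!\dim\spe\mu,\qquad
F_i^m\spe\la\twoheadrightarrow\spe\mu.
\end{equation}
Moreover, $E_i\spe\mu$ has a submodule $\spe\nu$, with $\nu$ obtained by removing one $i$-node from $\mu$.
By centrality, $y_1+\dots+y_{n+m}$ kills $\spe\mu$ and $y_1+\dots+y_{n+m-1}$ kills $\spe\nu$, so $y_{n+m}$ kills this submodule.
Repeating the argument gives an $R'$-submodule $U\cong\spe\la$ of $E_i^m\spe\mu$ which is killed by $y_{n+1},\dots,y_{n+m}$.

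Let $\iota\in R$ be the sum of the $e(\bfi)$ whose last $m$ entries equal $i$, so that $E_i^m\spe\mu=\iota\spe\mu$ and $F_i^m\spe\la=R\iota\otimes_{R'}\spe\la$.
Adding $n$ to subscripts maps the nil-Hecke algebra $H$ of Theorem~\ref{klr}(iii) to $\iota R\iota$, with $1\mapsto\iota$ and with image commuting with $R'$.
Let $\epsilon\in H$ be a diagonal matrix unit.
Then $\iota\spe\mu\cong(\epsilon\spe\mu)^{\oplus m!}$, and $R\iota\cong(R\epsilon)^{\oplus m!}$ as $(R,R')$-bimodules, so \eqref{dims} gives
\[
\dim\epsilon\spe\mu=\dim\spe\la\qquad\text{and}\qquad\dim(R\epsilon\otimes_{R'}\spe\la)\leq\dim\spe\mu.
\]
The left ideal $H_+$ of $H$ generated by the $y_r$ has codimension $m!$.
So $H/H_+$ is a simple module for the matrix algebra $H$, and there are $h,h'\in H$ with $h'\epsilon h\in1+H_+$.
As $H_+U=0$, multiplication by $\epsilon h$ embeds $U$ in $\epsilon\spe\mu$.
Comparing dimensions, $\epsilon\spe\mu\cong\spe\la$.

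The multiplication map $R\epsilon\otimes_{R'}\epsilon\spe\mu\to\spe\mu$ has image $R\iota\spe\mu$, because $H\epsilon H=H$.
This is all of $\spe\mu$ by the surjection in \eqref{dims}, so the map is an isomorphism by dimension.
Hence restriction from $\End_R(\spe\mu)$ to $\End_{R'}(\epsilon\spe\mu)$ is an isomorphism, with inverse $\theta\mapsto1\otimes\theta$.
\end{proof}

\begin{cor}\label{reduce}
If $(a,b)$ is admissible, then $\End(\spe{\la(a,b)})\cong\End(\spe{\la(0,0)})$.
\end{cor}

\begin{proof}
For any $a,b\geq0$, each component of $\la(a,b)$ has a removable node of residue $a-1$ and addable nodes of residues $a$ and $-b-1$.
If $b>0$, it also has a removable node of residue $-b$ and an addable node of residue $0$.
There are no others.
So, with congruences taken modulo $e$, Proposition~\ref{reflect} applies to each of the following steps:
\begin{enumerate}[label=(\arabic*)]
\item from $\la(a,0)$ to $\la(a+1,0)$, if $a\not\equiv-1$;
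\item from $\la(a,b)$ to $\la(a,b+1)$, if $a+b\not\equiv0,-1$ and $b\not\equiv-1$;
\item from $\la(a,b)$ to $\la(a+1,b+1)$, if $a+b\equiv-1$ and $a\not\equiv0$.
\end{enumerate}
Now let $(a,b)\neq(0,0)$ be admissible.
If $a+b<e$, then steps of type (1) lead from $\la(0,0)$ to $\la(a,0)$, and steps of type (2) lead on to $\la(a,b)$.
If $a+b>e$, then $a\geq2$, and the previous case takes us to $\la(a-1,e-a)$.
A step of type (3) gives $\la(a,e-a+1)$.
Steps of type (2) then lead to $\la(a,b)$, since $e+1\leq a+b'\leq2e-2$ whenever $e-a+1\leq b'<b$.
\end{proof}

We now turn to $\la=((ke),(je))$, with the notation of Section~\ref{sec:rows}.
Here $\bfi_\la$ consists of $d$ copies of $(0,1,\dots,e-1)$.

\begin{defn}
For $1\leq r\leq d$, the $r$th \emph{brick} is the set $B_r=\{(r-1)e+1,\dots,re\}$.
Let $\Omega$ be the set of $j$-element subsets of $\{1,\dots,d\}$.
For $J\in\Omega$, let $\ttt_J$ be the standard $\la$-tableau whose second component contains the bricks $B_r$ with $r\in J$, and put $f_J=f_{\ttt_J}$.
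\end{defn}

Note that $\ttt_\la=\ttt_{\{1,\dots,j\}}$.

\begin{lem}\label{words}
The standard $\la$-tableaux with residue sequence $\bfi_\la$ are exactly the $\ttt_J$ for $J\in\Omega$.
\end{lem}

\begin{proof}
Insert the entries in order, and suppose that both rows so far have length divisible by $e$.
The next entry, of residue $0$, may go in either row that has room.
The other row can then accept only an entry of residue $0$, so the next $e-1$ entries must follow the first.
\end{proof}

The permutation that exchanges $B_r$ and $B_{r+1}$, preserving the order within each, has length $e^2$.
It is $321$-avoiding, so its reduced expressions differ only by commutations, and all of them give the same product $\Psi_r$ of generators $\psi_s$.
The next result is the heart of the argument, and we prove it in Section~\ref{sec:calc}.

\begin{prop}\label{key}
Let $J\in\Omega$ and $1\leq r<d$.
\begin{enumerate}[label=(\roman*)]
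\item We have $(1+\Psi_r)f_J=f_{s_rJ}$. In particular, every $f_J$ lies in $L$.
\item If $s_rJ=J$, then $\psi_{re}f_J=0$. Otherwise, $\psi_{re}(f_J+f_{s_rJ})\in tL$.
\end{enumerate}
\end{prop}

\begin{thm}\label{end}
For every $\la$ in Theorem~\ref{main}, the algebras $\End(\spe\la)$ and $\End_{\sss_d}(M^{(k,j)})$ are isomorphic.
\end{thm}

\begin{proof}
Transposing matrices identifies $\End_{\sss_d}(M^{(k,j)})$ with its opposite.
By \eqref{conj} and Corollary~\ref{reduce}, we may therefore take $\la=((ke),(je))$.
Identify $\spe\la$ with $L/tL$, write $\bar f_J$ for the image of $f_J$, and put $W=e(\bfi_\la)\spe\la$.

By Lemmas~\ref{lattice} and~\ref{words}, the vectors $v_{\ttt_J}$ form a basis of $W$.
The permutation $w_{\ttt_J}$ moves whole bricks according to some $w\in\sss_d$, and has length $e^2\ell(w)$.
We may thus choose its reduced expression so that $\psi_{w_{\ttt_J}}$ is a product of elements $\Psi_r$.
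Proposition~\ref{key}(i) now shows that the $\bar f_J$ span $W$.
They therefore form a basis, and $W$ is a copy of $M^{(k,j)}$ on which $s_r\in\sss_d$ acts as $1+\Psi_r$.

An endomorphism of $\spe\la$ preserves $W$, commutes with each $1+\Psi_r$, and is determined by its value on $z_\la\in W$.
So restriction is an injective algebra homomorphism $\End(\spe\la)\to\End_{\sss_d}(W)$.

To see that it is onto, take $\theta\in\End_{\sss_d}(W)$.
We check that $\theta(z_\la)$ satisfies \eqref{pres}.
By Lemma~\ref{seminormal}, all of $W$ is killed by every $y_s$, and by every $\psi_s$ with $e\nmid s$.
If $r\neq j$, then $s_r\in\sss_d$ fixes $z_\la$, and hence fixes $\theta(z_\la)$.
Thus $\theta(z_\la)$ is a linear combination of vectors $\bar f_J$ with $s_rJ=J$ and vectors $\bar f_J+\bar f_{s_rJ}$ with $s_rJ\neq J$, and $\psi_{re}$ kills these by Proposition~\ref{key}(ii).
So there is an endomorphism of $\spe\la$ sending $z_\la$ to $\theta(z_\la)$.
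It restricts to $\theta$, since $z_\la$ generates $W$ as an $\bbf\sss_d$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A module is decomposable exactly when its endomorphism algebra has an idempotent other than $0$ and $1$.
By Theorem~\ref{end}, we may replace $\spe\la$ by $M=M^{(k,j)}$.
\begin{enumerate}[label=(\roman*)]
\item
The sum $C$ of all transpositions in $\sss_d$ is central, and acts on $M$ by an integer matrix which does not depend on the field.
Over $\mathbb{Q}$, Young's rule shows that $M$ contains the irreducible modules labelled by $(d)$, $(d-1,1)$ and $(d-2,2)$, because $j,k\geq2$.
On each of these, $C$ acts by the sum of the contents of the partition.
So the integers
\[
\tbinom d2,\qquad\tbinom d2-d,\qquad\tbinom d2-2d+2
\]
are roots of the characteristic polynomial of the matrix, and are eigenvalues of $C$ over every field.
Their successive differences are $d$ and $d-2$, and these both vanish in $\bbf$ only if $p=2$ and $d$ is even.
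In all other cases, the generalised eigenspaces of $C$ give a non-trivial decomposition of $M$.

\item
Here $M$ is the natural permutation module of dimension $d\geq2$.
Its endomorphism algebra has as a basis the identity and the all-ones matrix $N$, and $N^2=dN$.
This algebra is $\bbf[x]/(x(x-d))$, which has a non-trivial idempotent exactly when $d\neq0$ in $\bbf$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
Theorem~\ref{end} also holds when $p=2$ and $j+k$ is even.
The cases on which Theorem~\ref{main} is silent, first settled in~\cite{mss23}, are thus governed by the idempotents of $\End_{\sss_d}(M^{(k,j)})$ in characteristic $2$.
These were constructed by Doty, Erdmann and Henke~\cite{deh07}.
\end{rem}

\section{Proof of Proposition~\ref{key}}\label{sec:calc}

Only the entries in $B_r\cup B_{r+1}$ will move, and the smaller entries of $\ttt_J$ fill a multiple of $e$ nodes in each row.
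We therefore subtract $(r-1)e$ from all entries and subscripts, so that the two bricks become $\{1,\dots,e\}$ and $\{e+1,\dots,2e\}$.
We display only these $2e$ places of a pattern or residue sequence, and write $f(\gamma)$ for the basis vector with pattern $\gamma$.

We begin by choosing a convenient expression for $\Psi=\Psi_r$.
Define $u\in\sss_{2e}$ by $u(m)=2m-1$ and $u(e+m)=2m$ for $1\leq m\leq e$.
Its inversions are the pairs $(m,e+m')$ with $e\geq m>m'\geq1$, and its only descent is at $e$.
So it has a reduced expression $s_{r_l}\dots s_{r_1}$ with $l=\binom e2$ and $r_1=e$.
Applying $s_{r_1},\dots,s_{r_l}$ in turn sorts
\[
(0,1,\dots,e-1,0,1,\dots,e-1)\qquad\text{into}\qquad(0,0,1,1,\dots,e-1,e-1).
\]
Each step moves a residue $x$ from the first brick to the right of a residue $x'$ from the second.
Every pair $(x,x')$ with $e>x>x'\geq0$ occurs exactly once, beginning with $(e-1,0)$.
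The exchange of the two bricks is $u^{-1}s_1s_3\dots s_{2e-1}u$, and $2l+e=e^2$, so
\[
\Psi=\psi_e\Theta,\qquad\text{where}\qquad
\Theta=(\psi_{r_2}\dots\psi_{r_l})(\psi_1\psi_3\dots\psi_{2e-1})(\psi_{r_l}\dots\psi_{r_1}).
\]

\begin{lem}\label{theta}
Suppose that $s_rJ\neq J$.
Put $\ttt=\ttt_J$ and $\ttu=\ttt_{s_rJ}$, with patterns $\alpha^e\beta^e$ and $\beta^e\alpha^e$ respectively, and let $D=\beta-\alpha=\pm t$.
Then
\[
D\,\Theta f_\ttt=
\begin{cases}
f_{s_e\ttt}+f_{s_e\ttu}&\text{if }e>2,\\
f_{s_2\ttt}+f_{s_2\ttu}+f(\alpha\beta\beta\alpha)+f(\beta\alpha\alpha\beta)&\text{if }e=2.
\end{cases}
\]
\end{lem}

\begin{proof}
We apply the three brackets of $\Theta$ from right to left, using \eqref{action}.
Each generator in the right-hand bracket moves an $\alpha$ to the right of a $\beta$, and the two residues $x>x'$ are distinct.
It contributes a factor $D$ for the $e-1$ pairs with $x=x'+1$, and a factor $1$ for all other pairs.
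The result is $D^{e-1}f(\alpha\beta\alpha\beta\dots\alpha\beta)$.

Each generator in the middle bracket meets two equal residues.
So this bracket produces $D^{-1}\sum_\gamma f(\gamma)$, where $\gamma$ runs over the $2^e$ patterns in $\{\alpha\beta,\beta\alpha\}^e$.
If $e=2$, the left-hand bracket is empty and we are done.

Let $e>2$.
The left-hand bracket undoes every step of the sorting except the first.
Its generators meet residues $(x',x)$ with $x>x'$ and $(x,x')\neq(e-1,0)$, so that $x'\not\equiv x,x+1\pmod e$.
Each of them therefore either kills a basis vector or exchanges two places of its pattern, with coefficient $1$.
Hence $D\,\Theta f_\ttt$ is a sum of distinct basis vectors with residue sequence
\[
(0,1,\dots,e-2,\;0,\;e-1,\;1,\dots,e-1).
\]
Among them are $f_{s_e\ttt}$ and $f_{s_e\ttu}$, which arise from $\gamma=(\alpha\beta)^e$ and $\gamma=(\beta\alpha)^e$ by retracing the sorting.
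No other pattern gives this residue sequence.
Indeed, the first $e-1$ entries must lie in one row, and the next, of residue $0$, in the other.
As $e-1\not\equiv1$, the following entry returns to the original row.
That row can now accept only residue $0$, so the remaining entries lie in the other row.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
If $s_rJ=J$, then the entries $e$ and $e+1$ lie in the same row, so $\psi_ef_J=0$.
The rightmost factor of $\Psi$ is $\psi_e$, so $\Psi f_J=0$ as well.
Now suppose that $s_rJ\neq J$, and keep the notation of Lemma~\ref{theta}.
\begin{enumerate}[label=(\roman*)]
\item
In $s_e\ttt$ and $s_e\ttu$, the entries $e$ and $e+1$ have residues $0$ and $e-1$.
So \eqref{action} gives $\psi_ef_{s_e\ttt}=-Df_\ttt$ and $\psi_ef_{s_e\ttu}=Df_\ttu$, while $\psi_2$ kills the two extra terms that occur when $e=2$.
Thus $\Psi f_\ttt=\psi_e\Theta f_\ttt=f_\ttu-f_\ttt$.
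Since $\sss_d$ is transitive on $\Omega$ and $f_{\ttt_\la}\in L$, every $f_J$ lies in $L$.

\item
In $\ttt$ and $\ttu$, the entries $e$ and $e+1$ have residues $e-1$ and $0$.
By \eqref{action} and Lemma~\ref{theta},
\[
\psi_e(f_\ttt+f_\ttu)=
\begin{cases}
f_{s_e\ttt}+f_{s_e\ttu}=D\,\Theta f_\ttt&\text{if }e>2,\\
D(f_{s_2\ttt}-f_{s_2\ttu})=D\,(y_2-y_3)\Theta f_\ttt&\text{if }e=2.
\end{cases}
\]
In both cases this lies in $tL$, because $f_\ttt\in L$ and $D=\pm t$.\qedhere
\end{enumerate}
\end{proof}

\begin{eg}
Let $e=3$ and $\la=((3),(3))$, so that $\Psi_1=\psi_3(\psi_4\psi_2)(\psi_1\psi_3\psi_5)(\psi_2\psi_4\psi_3)$.
The calculation reads
\begin{align*}
f(000ttt)&\xrightarrow{\ \psi_2\psi_4\psi_3\ }t^2f(0t0t0t)
\xrightarrow{\ \psi_1\psi_3\psi_5\ }t^{-1}\sum_{\gamma\in\{0t,t0\}^3}f(\gamma)\\
&\xrightarrow{\ \psi_4\psi_2\ }t^{-1}\bigl(f(00t0tt)+f(tt0t00)\bigr)
\xrightarrow{\ \psi_3\ }f(ttt000)-f(000ttt).
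\end{align*}
\end{eg}

\end{document}
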